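\documentclass{amsart}

\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=black]{hyperref}

\numberwithin{equation}{section}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newcommand{\newreptheorem}[2]{%
\newenvironment{rep#1}[1]{%
 \def\rep@title{#2 \ref{##1}}%
 \begin{rep@theorem}}%
 {\end{rep@theorem}}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newreptheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newreptheorem{cor}{Corollary}
\newtheorem{defn}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}

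\title{Cusp types of arithmetic hyperbolic manifolds via Minkowski's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
McCoy and Sell determined which flat manifolds are cusp cross-sections in a given commensurability class of arithmetic hyperbolic manifolds. We give a short, elementary proof of their theorem. The original proof obtains a manifold with the required cusp from theorems of McReynolds on subgroup separability and torsion-free subgroups of finite index. We instead write its fundamental group down. It is the product of the Bieberbach group with a principal congruence subgroup of level $m^2$, where $m\geq 3$ is any multiple of the order of the holonomy group. As an application, we recover with an explicit level the theorem of Long, Reid and McReynolds that every compact flat manifold is a cusp cross-section of an arithmetic hyperbolic manifold.
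\end{abstract}
\maketitle

\section{Introduction}
\label{s:introduction}
Long and Reid proved that each compact flat $n$-manifold $B$ is a cusp cross-section of some arithmetic hyperbolic $(n+1)$-orbifold \cite{LongReid}, and McReynolds showed that the orbifold can be taken to be a manifold \cite{McR09}. The commensurability class cannot always be prescribed, as Sell found for flat 3-manifolds \cite{Sell}. McCoy and Sell then determined the possible classes in every dimension \cite{MS24}, and their criterion is the basis of the later work \cite{MS25, GMS26}.

The purpose of this paper is to give a simpler proof of that criterion. A rational quadratic form $q$ of signature $(n+1,1)$, with $n\geq 1$, determines a commensurability class of arithmetic hyperbolic manifolds (see Section~\ref{s:arith_mflds}). The flat manifold $B$ determines a finite holonomy group $H$ and a conjugacy class of $n$-dimensional holonomy representations of $H$ (see Section~\ref{s:flat_mflds}).

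\newcommand{\thmmain}{Fix a rational quadratic form $q$ of signature $(n+1,1)$. For a compact flat $n$-manifold $B$, the following are equivalent:
\begin{enumerate}[(i)]
\item some manifold in the commensurability class of $q$ has a cusp with cross-section $B$;
\item $q$ is rationally equivalent to $f\oplus\langle 1,-1\rangle$ for a rational form $f$ such that $O(f;\Q)$ contains the image of a holonomy representation of $B$.
\end{enumerate}}
\begin{theorem}[{\cite[Theorem~1.1]{MS24}}]\label{thm:main}
\thmmain
\end{theorem}

Following \cite{MS25}, we call a positive definite rational form $f$ a \emph{holonomy form} for $B$ if $O(f;\Q)$ contains the image of a holonomy representation. The implication (i)$\Rightarrow$(ii) holds for quasi-arithmetic manifolds too, and we prove it in that generality.

\newcommand{\thmobstruction}{If $B$ is a cusp cross-section of a quasi-arithmetic manifold associated to $q$, then $q$ is rationally equivalent to $f\oplus\langle 1,-1\rangle$ for some holonomy form $f$ for $B$.}
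\begin{theorem}[{cf.\ \cite[Theorem~1.2]{MS24}}]\label{thm:obstruction}
\thmobstruction
\end{theorem}

As in \cite{MS24}, the point is that the translations of the cusp are rational. By choosing rational coordinates adapted to the cusp, we avoid the lemmas used there on roots of unipotent matrices and on transitivity on rational boundary points.

The main simplification is in the implication (ii)$\Rightarrow$(i), for which the only proof we know of is the one in \cite{MS24}. It embeds $\pi_1(B)$ in an arithmetic group by the method of Long and Reid. One then needs a subgroup of finite index that contains $\pi_1(B)$ as a full cusp group and has no torsion. Long and Reid arranged the first property by a separability argument and left the second open. The proof in \cite{MS24} takes both from McReynolds, whose theorem \cite[Corollary~1.2]{McR09} applies to all torsion-free virtually unipotent subgroups of $GL_d(\Z)$. It rests on the separability theorem of \cite{McR04}, the finiteness of the set of conjugacy classes of torsion elements in $GL_d(\Z)$, and an analysis of Jordan decompositions in $p$-adic closures. We replace all of this by the following statement, which we verify directly.

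\newcommand{\thmconstruction}{Let $f$ be a holonomy form for $B$ and let $m\geq 3$ be a multiple of $|H|$. There are a form $q'$ rationally equivalent to $f\oplus\langle 1,-1\rangle$ and a subgroup $\Pi\cong\pi_1(B)$ of $O^+(q';\Z)$ such that
\[
\Gamma=\{\gamma\in O^+(q';\Z)\mid \gamma\equiv g \bmod m^2 \text{ for some } g\in\Pi\}
\]
is torsion-free and $\Hyp^{n+1}_{q'}/\Gamma$ has a cusp with cross-section $B$.}
\begin{theorem}\label{thm:construction}
\thmconstruction
\end{theorem}

The idea is to scale the translation lattice $T$ of $\Pi$ to be $m\Z^n$. Then all of $T$ is trivial modulo $m$, while only the $m$th powers in $T$ are trivial modulo $m^2$. If $g\in \Pi$ is congruent modulo $m^2$ to an element of finite order, these two facts force $g^m$ to be the $m$th power of an element of $T$. Since $\Pi$ is torsion-free, $g$ then lies in $T$, and Minkowski's lemma finishes the argument.

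Several ingredients come from earlier work. The embedding of $\pi_1(B)$ in the stabilizer of an isotropic vector, and the use of congruences to separate its translation subgroups, are due to Long and Reid. McReynolds's torsion-free subgroup is also the preimage of a reduction of $\Pi$, at a level obtained by compactness. What is new here is the explicit level and the direct proof that it works. The preliminary lemmas are classical, and we include their proofs. We quote only the facts needed to make sense of Theorem~\ref{thm:main}: the first Bieberbach theorem, the finiteness of the volume of arithmetic manifolds, and the description of cusps by horospheres.

Since every $B$ has a holonomy form, we also obtain an effective version of the theorem of Long, Reid and McReynolds.

\newcommand{\corallflat}{For every compact flat manifold $B$ and every multiple $m\geq 3$ of $|H|$, there is an arithmetic hyperbolic manifold $M$ with $B$ as a cusp cross-section such that $\pi_1(M)$ contains a principal congruence subgroup of level $m^2$. If $B$ is orientable, then $M$ can be taken orientable.}
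\begin{cor}\label{cor:all_flat}
\corallflat
\end{cor}

\subsection*{Organization}
Section~\ref{s:quadratic_forms} fixes notation for quadratic forms and recalls Minkowski's lemma. Section~\ref{s:flat_mflds} puts the fundamental group of a flat manifold in integral form. The three theorems and the corollary are proved in Section~\ref{s:arith_mflds}.

\section{Quadratic forms and congruence subgroups}
\label{s:quadratic_forms}
For a quadratic form $q$ of rank $d$ we write $q(x,y)$ for the symmetric bilinear form with $q(x,x)=q(x)$. For a subring $R$ of $\R$, we write $O(q;R)$ for the subgroup of $GL_d(R)$ preserving $q$. Two rational forms are \emph{rationally equivalent} if they differ by a rational change of basis. We call a form \emph{integral} if its Gram matrix has integer entries.

Given a positive definite form $f$ of rank $n$, put
\[
q_f(a,x,b)=f(x)-ab \qquad\text{for $(a,x,b)\in\R\times\R^n\times\R$},
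\]
and let $u$ be the isotropic vector $(1,0,0)$. If $f$ is rational, then the substitution $a=t+s$, $b=t-s$ shows that $q_f$ is rationally equivalent to $f\oplus\langle 1,-1\rangle$, the form $f(x)+s^2-t^2$.

\begin{lemma}\label{lem:splitting}
Let $\F$ be $\Q$ or $\R$, let $q$ be a form over $\F$ of signature $(n+1,1)$, and let $w\in\F^{n+2}$ be a non-zero isotropic vector. After a change of basis over $\F$, we have $w=u$ and $q=q_f$ for a positive definite form $f$ over $\F$.
\end{lemma}
\begin{proof}
Choose $z\in \F^{n+2}$ with $q(w,z)=-\frac12$. Replacing $z$ by $z+q(z)w$ makes $z$ isotropic, so that $q(aw+bz)=-ab$. Let $f$ be the restriction of $q$ to the orthogonal complement of $w$ and $z$. It has signature $(n,0)$.
\end{proof}

For $G\leq GL_d(\Z)$, the \emph{principal congruence subgroup} $G(N)$ of level $N$ is the kernel of reduction modulo $N$ on $G$. It is normal and has finite index.

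\begin{lemma}[Minkowski \cite{Minkowski}]\label{lem:minkowski}
If $N\geq 3$, then $G(N)$ is torsion-free.
\end{lemma}
\begin{proof}
Let $X\in G(N)$ have finite order. The integer matrix $Y=(X-I)/N$ is diagonalizable over $\C$, with eigenvalues of modulus at most $2/N<1$. Its powers are integer matrices tending to zero, so one of them vanishes. Being diagonalizable, $Y$ is zero.
\end{proof}

\section{Flat manifolds}
\label{s:flat_mflds}
We write $(A,v)$ for the affine map $x\mapsto Ax+v$ and identify the translation $(I,v)$ with the vector $v$. A compact flat $n$-manifold is a quotient $B=\R^n/\Pi$, where $\Pi\cong\pi_1(B)$ is a torsion-free, discrete, cocompact group of Euclidean isometries. By the first Bieberbach theorem \cite[Ch.~I]{Charlap}, the translations in $\Pi$ form a lattice $T\subset\R^n$, and $T$ is the largest abelian subgroup of finite index in $\Pi$. The \emph{holonomy group} $H=\Pi/T$ and its action on $T$ by conjugation therefore depend only on $\pi_1(B)$.

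\begin{defn}
A \emph{holonomy representation} of $B$ is a homomorphism $H\to GL_n(\R)$ that is conjugate to the action of $H$ on $T\cong\Z^n$.
\end{defn}

Conjugation by $(A,v)$ sends a translation $t$ to $At$. So the linear parts of the elements of $\Pi$ preserve $T$, and in any affine coordinates they give a holonomy representation.

The next lemma takes the place of the construction from a presentation of $\Pi$ in \cite{LongReid, MS24}. Its first step is the standard averaging argument for crystallographic groups, and Long and Reid remark that such a substitution is possible. The second step is the usual proof that rational representations conjugate over $\R$ are conjugate over $\Q$.

\begin{lemma}\label{lem:integral_form}
Let $f$ be a holonomy form for $B$ and let $m$ be a positive multiple of $|H|$. There are affine coordinates on $\R^n$ and an integral form $f'$, rationally equivalent to $f$, such that
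\[
\Pi\leq O(f';\Z)\ltimes\Z^n \qquad\text{and}\qquad T=m\Z^n.
\]
\end{lemma}
\begin{proof}
Choose a basis in which $T=m\Z^n$. The linear parts then give a holonomy representation $\rho_0:H\to GL_n(\Z)$. Let $g_1,\dots,g_k$ represent the cosets of $T$, where $k=|H|$, and let $c$ be the barycentre of $g_1(0),\dots,g_k(0)$. For $g\in\Pi$ we have $gg_i=t_ig_{\sigma(i)}$ for some $t_i\in T$ and some permutation $\sigma$. Affine maps preserve barycentres, so
\[
g(c)-c=\tfrac1k(t_1+\dots+t_k)\in\Z^n.
\]
After moving the origin to $c$, we have $\Pi\leq GL_n(\Z)\ltimes\Z^n$, with $T$ and $\rho_0$ unchanged.

Let $\rho:H\to O(f;\Q)$ be a holonomy representation. The equations $\rho(h)C=C\rho_0(h)$, for $h\in H$, are linear in the matrix $C$ with rational coefficients, so their rational solutions are dense among the real ones. There is an invertible real solution, and hence an invertible rational one $C$. The form $f'(x)=f(Cx)$ is preserved by $\rho_0$, and it is integral once $C$ is multiplied by a suitable positive integer.
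\end{proof}

\section{Arithmetic hyperbolic manifolds}
\label{s:arith_mflds}
Let $q$ have signature $(n+1,1)$. Either sheet $\Hyp_q^{n+1}$ of the hyperboloid $q=-1$ is a model of hyperbolic space. Its isometry group $O^+(q;\R)$ consists of the elements of $O(q;\R)$ that preserve each sheet, and we put $O^+(q;R)=O^+(q;\R)\cap O(q;R)$. If $q$ is rational, then $O^+(q;\Z)$ is discrete and of finite covolume \cite{BHC}.

\begin{defn}
Let $q$ be rational and let $M=\Hyp_q^{n+1}/\Gamma$ be a hyperbolic manifold of finite volume. The manifolds for which $\Gamma$ is commensurable with $O^+(q;\Z)$ make up, up to isometry, the \emph{commensurability class of $q$}. More generally, $M$ is a \emph{quasi-arithmetic manifold associated to $q$} if $\Gamma\cap O^+(q;\Q)$ has finite index in $\Gamma$.
\end{defn}

Both notions are unaffected by a rational change of basis $C$. For the first, choose an integer $N\geq 1$ such that $NC$ and $NC^{-1}$ have integer entries. Then conjugation by $C^{\pm1}$ carries the principal congruence subgroup of level $N^2$ into $GL_{n+2}(\Z)$.

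\subsection{Parabolic subgroups}
Let $w$ be a non-zero isotropic vector, with its sign chosen so that $q(\cdot,w)$ is negative on $\Hyp_q^{n+1}$. Write $\Lambda_w$ for the stabilizer of the vector $w$ in $O^+(q;\R)$. This group preserves the horosphere
\[
S_w=\{y\in\Hyp_q^{n+1}\mid q(y,w)=-\tfrac12\}.
\]
Up to scaling, the cusp cross-sections of a finite-volume manifold $\Hyp_q^{n+1}/\Gamma$ are exactly those quotients $S_w/(\Gamma\cap\Lambda_w)$ that are compact; see \cite[Ch.~12]{Ratcliffe} or \cite[\S2.2]{LongReid}.

Now take $q=q_f$, with the sheet $b>0$, and let $F$ be the Gram matrix of $f$. For $A\in O(f;\R)$ and $v\in\R^n$, define
\begin{equation}\label{eq:Phi}
\Phi(A,v)=\begin{pmatrix}
1 & 2v^TFA & f(v)\\
0 & A & v\\
0 & 0 & 1
\end{pmatrix},
\end{equation}
acting on column vectors $(a,x,b)$.

\begin{lemma}\label{lem:parabolic}
The horosphere $S_u$ is isometric to $(\R^n,f)$, and $\Phi$ is an isomorphism from $O(f;\R)\ltimes\R^n$ onto $\Lambda_u$ that matches the actions on these two spaces. If $L\subset \R^n$ spans $\R^n$, then the vectors fixed by $\Phi(I,v)$ for every $v\in L$ are the multiples of $u$.
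\end{lemma}
\begin{proof}
The horosphere $S_u$ is cut out by $b=1$, and $x\mapsto(f(x)+1,x,1)$ is an isometry from $(\R^n,f)$ onto it. Since $S_u$ spans $\R^{n+2}$, restriction to $S_u$ is an injective homomorphism $\Lambda_u\to O(f;\R)\ltimes\R^n$. The identity
\[
f(Ax+bv)=f(x)+2bf(Ax,v)+b^2f(v)
\]
shows that $\Phi(A,v)$ lies in $\Lambda_u$ and restricts to $(A,v)$. So restriction is bijective, with inverse $\Phi$.

For $v\neq0$, the matrix $\Phi(I,v)$ fixes $(a,x,b)$ if and only if $b=0$ and $f(x,v)=0$. This gives the last statement.
\end{proof}

From now on we use $\Phi$ to identify $O(f;\R)\ltimes\R^n$ with $\Lambda_u$.

\begin{lemma}\label{lem:congruence}
Suppose that $f$ is integral and put $G=O^+(q_f;\Z)$. Then $O(f;\Z)\ltimes\Z^n\leq G$, and for every $N\geq3$ the group $\Lambda_u\cap G(N)$ is the translation group $N\Z^n$.
\end{lemma}
\begin{proof}
The inclusions $O(f;\Z)\ltimes\Z^n\leq G$ and $N\Z^n\leq G(N)$ can be read off from \eqref{eq:Phi}. Conversely, if $\Phi(A,v)\in G(N)$, then $v\in N\Z^n$, and $A$ is an element of $O(f;\Z)$ congruent to $I$ modulo $N$. As $f$ is definite, $O(f;\Z)$ is finite. So $A=I$ by Lemma~\ref{lem:minkowski}.
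\end{proof}

\subsection{Proofs of the main results}
We begin with the obstruction.

\begin{reptheorem}{thm:obstruction}
\thmobstruction
\end{reptheorem}
\begin{proof}
Write the manifold as $\Hyp_q^{n+1}/\Gamma$ and the cross-section as $S_w/\Pi$, where $\Pi=\Gamma\cap\Lambda_w$. Let $T\leq\Pi$ be the translation subgroup. The group $T_0=T\cap O^+(q;\Q)$ has finite index in $T$, so it is a lattice of translations of $S_w$. By Lemma~\ref{lem:splitting} over $\R$ and Lemma~\ref{lem:parabolic}, the vectors fixed by $T_0$ form the line $\R w$. This line is thus cut out by rational equations, and we may rescale $w$ to be rational.

By Lemma~\ref{lem:splitting} over $\Q$, we may now assume that $w=u$ and $q=q_f$ with $f$ rational. The elements of $T_0$ are still rational matrices, so $T_0\subset\Q^n$ by \eqref{eq:Phi}. Hence $T\subset\Q^n$. The linear parts of $\Pi\leq O(f;\R)\ltimes\R^n$ preserve $T$, and therefore preserve its rational span $\Q^n$. They give a holonomy representation with image in $O(f;\Q)$.
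\end{proof}

\begin{remark}
If $q$ is given as $f_0\oplus\langle1,-1\rangle$, then Witt cancellation shows that $f_0$ is rationally equivalent to $f$. So $f_0$ is itself a holonomy form, which is the formulation in \cite[Theorem~1.2]{MS24}.
\end{remark}

Next comes the construction.

\begin{reptheorem}{thm:construction}
\thmconstruction
\end{reptheorem}
\begin{proof}
Write $B=\R^n/\Pi$ in the coordinates of Lemma~\ref{lem:integral_form}, so that $T=m\Z^n$, and let $f'$ be the integral form given there. Put $q'=q_{f'}$ and $G=O^+(q';\Z)$. By Lemma~\ref{lem:congruence}, we have $\Pi\leq G$ and
\begin{equation}\label{eq:two_levels}
\Lambda_u\cap G(m)=T,\qquad \Lambda_u\cap G(m^2)=\{t^m\mid t\in T\}.
\end{equation}
The group $\Gamma=\Pi\, G(m^2)$ has finite index in $G$. Since $\Pi\leq\Lambda_u$, equation \eqref{eq:two_levels} gives
\[
\Gamma\cap\Lambda_u=\Pi\,\bigl(\Lambda_u\cap G(m^2)\bigr)=\Pi.
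\]
Thus $S_u/(\Gamma\cap\Lambda_u)=\R^n/\Pi=B$, and it only remains to show that $\Gamma$ is torsion-free.

Let $\gamma\in\Gamma$ have finite order, and choose $g\in\Pi$ with $\gamma\equiv g \bmod m^2$. As $|H|$ divides $m$, we have $g^m\in T\leq G(m)$. So $\gamma^m$ lies in $G(m)$, and $\gamma^m=1$ by Lemma~\ref{lem:minkowski}. It follows that $g^m\in G(m^2)$, so by \eqref{eq:two_levels}
\[
g^m=t^m\quad\text{for some $t\in T$}.
\]
In particular $g$ commutes with $t^m$. The elements $gtg^{-1}$ and $t$ of $T\cong\Z^n$ therefore have the same $m$th power, and so they are equal. Hence $(gt^{-1})^m=g^mt^{-m}=1$, and since $\Pi$ is torsion-free, $g=t\in G(m)$. Then $\gamma$ lies in $G(m)$ as well, and $\gamma=1$ by Lemma~\ref{lem:minkowski}.
\end{proof}

\begin{reptheorem}{thm:main}
\thmmain
\end{reptheorem}
\begin{proof}
Every manifold in the commensurability class of $q$ is a quasi-arithmetic manifold associated to $q$, so (i) implies (ii) by Theorem~\ref{thm:obstruction}. If (ii) holds, then the signature of $q$ forces $f$ to be positive definite. Theorem~\ref{thm:construction} then gives a manifold with $B$ as a cusp cross-section in the commensurability class of a form $q'$ rationally equivalent to $q$. This is also the commensurability class of $q$.
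\end{proof}

\begin{repcor}{cor:all_flat}
\corallflat
\end{repcor}
\begin{proof}
Averaging the standard form over an integral holonomy representation produces a holonomy form, so Theorem~\ref{thm:construction} applies. If $B$ is orientable, then \eqref{eq:Phi} shows that every element of $\Pi$ has determinant $1$. Each element of $\Gamma$ then has determinant $\pm1$ and congruent to $1$ modulo $m^2$, hence equal to $1$.
\end{proof}

\end{document}
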